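\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\title{Complementable Parikh Automata Can Be Made Unambiguous,\\ on Finite and Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a language and its complement are both recognized by Parikh automata, then the language is recognized by an unambiguous Parikh automaton. This characterizes the Parikh recognizable languages that can be complemented. On infinite words, we show that a language and its complement are both recognized by B\"uchi Parikh automata, or equivalently by blind counter automata, if and only if the language is recognized by an unambiguous limit Parikh automaton. All translations are effective. The corresponding separation statement is false: there are disjoint Parikh recognizable languages that no unambiguous Parikh automaton separates. The proofs use the relations between sensitivity, degree and block sensitivity of Boolean functions.
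\end{abstract}

\section{Introduction}

Much of the usefulness of finite automata comes from two facts: their emptiness problem is decidable, and they can be complemented. When counters are added, the first property can often be kept, but the second is usually lost.

Parikh automata (PA), due to Klaedtke and Ruess~\cite{KR}, are a basic instance. A PA adds up vectors along a run and tests at the end whether the sum belongs to a semi-linear set. These automata recognize the same languages as Greibach's blind multicounter machines~\cite{Gre} and Ibarra's reversal-bounded counter machines~\cite{Iba}. Their emptiness problem is decidable, their universality problem is not, and they are not closed under complement. Deterministic PA can be complemented, but they are much weaker.

Complementation matters in model checking, where one verifies a system by intersecting it with the complement of the specification. For reactive systems this calls for automata on infinite words. Fernau and Stiebe~\cite{FS} studied blind counter automata in this setting, and Guha et al.~\cite{GJLZ} introduced B\"uchi PA and several related models. Grobler, Sabellek and Siebertz~\cite{GSS} proved that blind counter automata and B\"uchi PA are equivalent, and compared a range of further acceptance conditions. Just one of the models in their study, the deterministic limit PA, is closed under all Boolean operations. This leads to the question of how far one can go. Call a language \emph{complementable} for a model if the model recognizes both the language and its complement. Every subclass that is closed under complement consists of complementable languages. Which languages are these?

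Consider an example. Read the word $a^{n_1}\#\cdots a^{n_r}\#$ as a list of jobs of total size $n=\sum_i n_i$, and let
\[
L=\{a^{n_1}\#\cdots a^{n_r}\# \mid \text{the jobs fit on three machines of capacity } n/2\}.
\]
A PA recognizes $L$ by guessing a machine for each job, and it may have exponentially many accepting runs. The complement is Parikh recognizable for a different reason: the jobs fail to fit exactly if one of them is larger than $n/2$. Otherwise, the job containing the middle letter $a$, the jobs before it and the jobs after it form a valid schedule. This argument also yields a PA for $L$ that is \emph{unambiguous}, meaning that it has at most one accepting run on every word. It guesses the middle letter $a$ and verifies the guess with its counters.

Our main result is that an unambiguous automaton always exists. From PA for a language and for its complement, we compute an unambiguous PA for the language. With one further lemma the method also gives the converse, which was left open by Bostan et al.~\cite{BCKN}. Hence, on finite words (Theorem~\ref{thm:finite}),
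\[
\text{complementable PA}=\text{unambiguous PA}.
\]
In particular, every complementable language has a holonomic counting series. The class also has a decidable syntax, although one cannot decide whether two given PA are complements of each other.

On infinite words, complementability also removes the need to test the counters infinitely often. We obtain (Theorem~\ref{thm:infinite} and Example~\ref{ex:det})
\begin{align*}
\text{deterministic limit PA}&\subsetneq\text{unambiguous limit PA}=\text{complementable B\"uchi PA}\\
&\subsetneq\text{limit PA}\subsetneq\text{B\"uchi PA},
\end{align*}
where the last two inclusions are strict by~\cite{GSS}. So unambiguous limit PA define the largest class of blind counter $\omega$-languages that is closed under complement. Table~\ref{tab} compares them with the neighbouring models.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
 & union & intersection & complement & universal model checking\\ \hline
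deterministic limit PA & yes & yes & yes & decidable\\
unambiguous limit PA & yes & yes & yes & decidable\\
limit PA & yes & yes & no & undecidable
\end{tabular}
\caption{The first and last rows are from~\cite{GSS}. The middle row is Corollary~\ref{cor:mc}.}
\label{tab}
\end{table}

The closest earlier result is the theorem of Lombardy and Mairesse~\cite{LM} that a function computed by both a max-plus and a min-plus automaton is computed by an unambiguous one. Colcombet~\cite{Col} discusses the link between complementation and unambiguity for several models. The link is not automatic, since there are inherently ambiguous context-free languages with a context-free complement~\cite{HU}. Unambiguous PA in our sense were introduced in~\cite{BCKN} under the name \emph{weakly-unambiguous}. They are strictly more expressive than the model of Cadilhac, Finkel and McKenzie~\cite{CFM}, in which the automaton must be unambiguous even when the counters are ignored.

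The theorem of Lombardy and Mairesse extends to a separation theorem~\cite{CL}: whenever a max-plus automaton lies below a min-plus automaton, an unambiguous one lies in between. We show that the analogue for PA is false (Proposition~\ref{prop:sep}). A proof of our theorem must therefore use that the two languages cover all words, in addition to their disjointness.

We use the two hypotheses in separate steps. Disjointness implies that a word has only boundedly many disjoint factors in which a small swap changes membership. As the languages cover all words, this is a bound on the sensitivity of a family of \emph{total} Boolean functions, and Huang's theorem~\cite{Hua} turns it into a bound on their degree. A degree bound is a linear condition, so it extends from single swaps to arbitrarily long sequences of swaps. It follows that membership of each word is certified by the values of certain counters at boundedly many positions. Finally, a nested search for the switching points of monotone predicates replaces these certificates by unique ones.

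\section{Preliminaries}

In this section we fix notation and state the results that we use from the literature.

\subsection{Words and Graphs}
The sets of finite and infinite words over an alphabet $\Sigma$ are $\Sigma^*$ and $\Sigma^\omega$, and $\overline L$ is the complement of $L$. The \emph{cut} $i$ of a word or path is the place after its first $i$ letters or edges.

Graphs are finite and directed, and their edges are labeled by letters. Paths may be empty and may repeat edges. An \emph{$H$-path} is a path that uses only edges from the set $H$. The \emph{Parikh vector} of a path counts how often it uses each edge. A \emph{rearrangement} of a path is a path with the same first vertex, last vertex and Parikh vector.

The \emph{imbalance} of an integer vector indexed by edges gives, for each vertex, its inflow minus its outflow. A \emph{circulation} is such a vector with imbalance zero; it may have negative entries. The connected components of the support of a non-negative circulation are strongly connected. By \emph{Euler's theorem}, a non-negative vector is the Parikh vector of a path from $p$ to $q$ if it has the imbalance of such a path and its support is connected and touches $p$.

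The \emph{transition morphism} of a set $H$ of edges maps a word $u$ to the relation $\{(p,q)\mid u$ labels an $H$-path from $p$ to $q\}$. A morphism $\phi$ \emph{refines} $\psi$ if $\phi(u)=\phi(v)$ implies $\psi(u)=\psi(v)$.

\subsection{Parikh Automata}\label{sec:pa}
A set $\{b+\sum_{p\in P}n_pp\mid n_p\in\N\}$ with $b\in\N^d$ and a finite set $P\subseteq\N^d$ of \emph{periods} is \emph{linear}. Finite unions of linear sets are \emph{semi-linear}. They are, effectively, the sets definable in Presburger arithmetic~\cite{GS}.

A \emph{Parikh automaton} is a finite automaton whose transitions carry vectors in $\N^d$, together with a semi-linear set $C\subseteq\N^d$. The \emph{weight} of a path is the sum of its vectors. A run is accepting if it leads from an initial to an accepting state and has its weight in $C$. We allow several initial states; replacing them by a single fresh one preserves unambiguity. By Parikh's theorem~\cite{Par}, the Parikh vectors of the accepting runs form an effectively semi-linear set. Parikh recognizable languages are closed under union, intersection, concatenation and rational transductions~\cite{Gre,KR}.

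A \emph{$\Z$-automaton} has vectors in $\Z^d$ and requires weight zero instead. Every PA is equivalent to a $\Z$-automaton. Indeed, suppose that $C$ is linear with non-zero periods, and that the entries of each transition vector sum to at most $m$. The weight of an accepting run on $w$ involves at most $m|w|$ periods. So we let each transition subtract up to $m$ periods, and let the first one also subtract $b$. Finite unions and the empty word are handled by disjoint unions of automata.

On infinite words, a \emph{B\"uchi PA} accepts a run if infinitely many of its prefixes are accepting in the above sense. A \emph{limit PA} has a semi-linear set $C\subseteq(\N\cup\{\infty\})^d$, where $0\cdot\infty=0$. It accepts a run if the run visits an accepting state infinitely often and its total weight, with divergent sums read as $\infty$, lies in $C$. In every model, \emph{unambiguous} means that no word has two accepting runs.

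\begin{theorem}[\cite{GSS}]\label{thm:gss}
The following statements hold effectively.
\begin{enumerate}
\item Limit PA recognize exactly the finite unions of sets $UR$ with $U$ Parikh recognizable and $R$ $\omega$-regular. This class is closed under union and intersection and is contained in the class recognized by B\"uchi PA.
\item B\"uchi PA recognize exactly the finite unions of sets $UV^\omega$, where $U$ is Parikh recognizable and $V$ is recognized by a PA whose initial state is its only accepting state and whose set $C$ is linear with $b=0$.
\item It is decidable whether two B\"uchi PA accept a common word.
\end{enumerate}
\end{theorem}

By the translation above, each $V$ in (2) is the set of labels of the closed paths of weight zero at some state of a $\Z$-automaton.

\subsection{Annotators}
An \emph{annotator} is a finite automaton, or a B\"uchi automaton in the case of infinite words, that has exactly one accepting run on every word. We call it \emph{the} run on that word. We assume that each state and each transition occurs in some accepting run.

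Regular relations can be uniformized by regular functions~\cite{Eil,Sie}, and regular and $\omega$-regular languages have unambiguous automata~\cite{Arn}. Together these facts give the following.

\begin{theorem}\label{thm:unif}
Consider labelings of the cuts of a word by elements of a finite set $\Gamma$, and a condition on them that is definable in monadic second-order logic. If every word has a labeling satisfying the condition, then one can compute an annotator with $\Gamma$-labeled states whose run on each word spells such a labeling. This holds for finite words and for infinite words.
\end{theorem}

\subsection{Boolean Functions and Intervals}
The \emph{degree} $\deg f$ of $f\colon\{0,1\}^n\to\{0,1\}$ is the degree of the multilinear real polynomial that represents $f$. Its \emph{sensitivity} $s(f)$ is the maximum, over all inputs, of the number of bits whose flip changes the value. Its \emph{block sensitivity} $bs(f)\ge s(f)$ is the maximum, over all inputs, of the number of pairwise disjoint sets of bits whose flip changes the value.

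\begin{theorem}[Huang~\cite{Hua}; Nisan and Szegedy~\cite{NS}]\label{thm:bool}
Every Boolean function $f$ satisfies $\deg f\le s(f)^2$ and $bs(f)\le2(\deg f)^2$.
\end{theorem}

\begin{theorem}[Alon~\cite{Alo}]\label{thm:alon}
Consider a finite family of non-empty sets, each a union of at most $d$ finite intervals of integers. If no $\nu+1$ of them are pairwise disjoint, then some set of at most $2d^2\nu$ integers meets all of them.
\end{theorem}

\section{Complementable Parikh Automata on Finite Words}\label{sec:finite}

In this section we prove the main theorem. Its second condition does not refer to automata and is defined below.

\begin{theorem}\label{thm:finite}
For every Parikh recognizable language $L\subseteq\Sigma^*$, the following are equivalent.
\begin{enumerate}
\item $\overline L$ is Parikh recognizable.
\item $L$ has bounded degree.
\item $L$ is recognized by an unambiguous PA.
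\end{enumerate}
The translations between a pair of PA for $L$ and $\overline L$ and an unambiguous PA for $L$ are effective.
\end{theorem}

We first show that each of (1) and (3) implies (2). We then derive short certificates from (2), and finally make them unique.

\subsection{Swaps and Degree}
Let $\phi\colon\Sigma^*\to M$ be a morphism into a finite monoid. A \emph{swap} is a pair of words
\[
v_0\,x\,v_1\,y\,v_2\quad\text{and}\quad v_0\,y\,v_1\,x\,v_2
\]
such that $|x|,|y|\le2|M|^2$ and
\[
\phi(x)=\phi(y),\qquad \phi(v_0)=\phi(v_0xv_1),\qquad \phi(v_2)=\phi(v_1xv_2).
\]
Thus two short factors are exchanged, and $\phi$ distinguishes neither the factors nor their contexts. There is no bound on the length of $v_1$. We write $\approx$ for the equivalence relation generated by swaps. It is a congruence, and it preserves the number of occurrences of each letter.

A \emph{cube} of dimension $n$ consists of words $w_0,\dots,w_n$ and pairs $u_i^0\approx u_i^1$ for $1\le i\le n$. Its \emph{vertex} at $e\in\{0,1\}^n$ is
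\[
w_0\,u_1^{e_1}\,w_1\cdots u_n^{e_n}\,w_n.
\]
The cube is \emph{elementary} if each pair is a single swap. Membership of the vertices in a language $L$ defines a Boolean function $f$ on $\{0,1\}^n$. We say that $L$ has \emph{degree at most $D$} for $\phi$ if $\deg f\le D$ for every cube. It has \emph{bounded degree} if this holds for some $\phi$ and $D\ge1$. Note that $L$ and $\overline L$ satisfy the same degree bounds. We call $\sum_e(-1)^{e_1+\dots+e_n}f(e)$ the \emph{alternating sum} of the cube.

The advantage of the degree is that it can be checked on single swaps.

\begin{lemma}\label{lem:elementary}
If every elementary cube of dimension $D+1$ has alternating sum zero, then $L$ has degree at most $D$.
\end{lemma}
\begin{proof}
Extend the characteristic function of $L$ linearly to formal sums of words. The alternating sum is its value on $w_0(u_1^0-u_1^1)w_1\cdots(u_n^0-u_n^1)w_n$. Each difference $u_i^0-u_i^1$ is a telescoping sum of differences given by single swaps. Hence every cube of dimension $D+1$ has alternating sum zero, and by splitting into faces so does every cube of larger dimension. Up to sign, the coefficient of a monomial of degree $m$ in $f$ is the alternating sum of a face of dimension $m$.
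\end{proof}

The conditions on a swap are chosen to make the following lemma true.

\begin{lemma}\label{lem:weight}
Let $H$ be a graph with edge weights in an abelian group, in which paths with the same label and the same end vertices have the same weight. Let $\phi$ refine the transition morphism of $H$. Given a swap and a path labeled $v_0xv_1yv_2$, replace the subpaths reading $x$ and $y$ by paths with the same end vertices reading $y$ and $x$. Such paths exist, and the total weight does not change.
\end{lemma}
\begin{proof}
They exist because $\phi(x)=\phi(y)$. Let the given path lead from $p$ to $q$. The word $v=v_0xv_1xv_2$ labels a path from $p$ to $q$ as well. Let $p'$ and $q'$ be its vertices before and after the first $x$. As $\phi(v_0)=\phi(v_0xv_1)$ and $\phi(v_1xv_2)=\phi(v_2)$, the word $v$ also labels a path from $p$ to $q$ that is in $p'$ and $q'$ before and after the second $x$. So replacing either $x$ by $y$ changes the weight by the same amount, namely the difference between the weights of $y$ and $x$ from $p'$ to $q'$.
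\end{proof}

\subsection{Bounding the Degree}
The next lemma is where we use disjointness. The idea of correcting a weight by inserting many copies of a circulation of weight zero is familiar from the reachability problem for vector addition systems~\cite{Kos}.

\begin{lemma}\label{lem:sens}
Let $L_1$ and $L_2$ be disjoint Parikh recognizable languages. There is a morphism $\phi_0$ into a finite monoid such that, for every $\phi$ refining $\phi_0$, one can compute a number $s$ with the following property. In every elementary cube, a vertex in $L_1$ has at most $s$ neighbours in $L_2$, and vice versa.
\end{lemma}
\begin{proof}
Let $\cA_1$ and $\cA_2$ be $\Z$-automata for the two languages, of dimensions $d_1$ and $d_2$. Their product graph has as edges the pairs of transitions reading the same letter. Call this set of edges $\Delta$. A path in the product is a pair of equally labeled paths, and it has a weight in $\Z^{d_1}\times\Z^{d_2}$. Let $\phi_0$ be the product of the transition morphisms of all sets $H\subseteq\Delta$, and let $\phi\colon\Sigma^*\to M$ refine $\phi_0$.

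Let $\lambda$ bound the absolute values of the entries of all transition vectors. Call $\xi\in\N^\Delta$ \emph{almost balanced} if the entries of its imbalance have absolute value at most $3$, and those of its weight have absolute value at most $4|M|^2\lambda$. There are finitely many possible pairs of imbalance and weight. By Dickson's lemma each pair is attained by finitely many minimal vectors, and these can be computed. So there is a computable $c$ such that every almost balanced vector is the sum of a non-negative circulation of weight zero and a non-negative vector whose entries sum to at most $c$. Put
\[
s=(c+1)\cdot2^{2^{|\Delta|}}.
\]

By symmetry, suppose that a vertex $w\in L_1$ has more than $s$ neighbours in $L_2$. Fix an accepting run $\rho$ of $\cA_1$ on $w$. Each of these neighbours arises by a swap in a factor $u_i$ of $w$, and the factors are disjoint. Let $\rho_i$ be the segment of $\rho$ on $u_i$. Its \emph{profile} is the family of all $H\subseteq\Delta$ such that $\rho_i$ is the first component of an $H$-path. Some $c+2$ of the segments have the same profile, say $\rho_1,\dots,\rho_{c+2}$. Let $w'\in L_2$ arise by the swap in $u_1$, and fix an accepting run $\sigma$ of $\cA_2$ on $w'$. We construct a word in $L_1\cap L_2$.

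Write $w=t_0xt_1yt_2$ and $w'=t_0yt_1xt_2$, where $x$ and $y$ are the exchanged factors. On $t_0,t_1,t_2$, the runs $\rho$ and $\sigma$ combine into three paths $\pi_0,\pi_1,\pi_2$ of the product. Since $\rho$ and $\sigma$ have weight zero, the sum of the Parikh vectors of these three paths is almost balanced.

Call a non-negative circulation of weight zero \emph{attached} if every component of its support contains a vertex of $\pi_0$, $\pi_1$ or $\pi_2$. Sums of attached circulations are attached. Hence there is one, say $g$, whose support $H$ contains the supports of all others. By the choice of $c$, the three paths together use edges outside $H$ at most $c$ times. Define the group
\[
\Lambda=\{\delta\in\Z^{d_1}\mid(\delta,0)\text{ is the weight of a circulation with support in }H\}.
\]

\emph{Claim. If two $H$-paths $(\mu,\nu)$ and $(\mu',\nu')$ have the same label and end vertices, then the weights of $\mu$ and $\mu'$ agree modulo $\Lambda$.}

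The pairs $(\mu',\nu)$ and $(\mu,\nu')$ are paths of the product with the same end vertices. Identifying paths with their Parikh vectors, we see that
\[
(\mu',\nu)+(\mu,\nu')-(\mu,\nu)-(\mu',\nu')+mg
\]
is a circulation of weight zero. For large $m$ it is non-negative and attached, and its support contains all edges of $(\mu',\nu)$. So $(\mu',\nu)$ is an $H$-path by the maximality of $H$. The circulation $(\mu',\nu)-(\mu,\nu)$ now proves the claim.

The $c+1$ factors $u_2,\dots,u_{c+2}$ lie in $t_0$ or $t_2$. On at least one of them, $\pi_0$ or $\pi_2$ uses only edges of $H$. Thus $H$ belongs to the common profile, and $\rho_1$ is the first component of an $H$-path. By the claim we can apply Lemma~\ref{lem:weight} to this path, using the weights of $\cA_1$ modulo $\Lambda$. Taking first components, we obtain a run $\rho'$ of $\cA_1$ on $w'$ that agrees with $\rho$ on $t_0,t_1,t_2$ and has a weight $\delta\in\Lambda$.

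The path $(\rho',\sigma)$ leads from initial to accepting states, contains $\pi_0,\pi_1,\pi_2$, and has weight $(\delta,0)$. Choose a circulation $h$ with support in $H$ and weight $(-\delta,0)$. For large $m$, the circulation $h+mg$ is non-negative with support $H$. Every component of $H$ touches $(\rho',\sigma)$, so by Euler's theorem we can insert $h+mg$ into this path as a collection of closed paths. The result has weight zero, and its label lies in $L_1\cap L_2$. This is a contradiction.
\end{proof}

This yields the implication $(1)\Rightarrow(2)$.

\begin{corollary}\label{cor:degree}
If $L$ and $\overline L$ are Parikh recognizable, then $L$ has bounded degree.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:sens}, the function of every elementary cube has sensitivity at most $s$, and hence degree at most $s^2$. So elementary cubes of dimension $s^2+1$ have alternating sum zero, and Lemma~\ref{lem:elementary} applies.
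\end{proof}

The implication $(3)\Rightarrow(2)$ is simpler.

\begin{lemma}\label{lem:unamb}
Let $\cA$ be an unambiguous PA, and let $\phi$ be the product of the transition morphisms of all sets of transitions of $\cA$. Then the language of $\cA$ has degree at most $D$ for $\phi$, where $D$ is computable.
\end{lemma}
\begin{proof}
Write the set of Parikh vectors of accepting runs as a union of linear sets, and let $D\ge1$ bound the sums of entries of their base vectors. For every vector $\xi$ in this set, fix a representation $\xi=b+\sum_pn_pp$. Let $g=\xi-b$, and let $H(\xi)$ be the support of $g$. A run with Parikh vector $\xi$ uses transitions outside $H(\xi)$ at most $D$ times. All vectors $\xi+mg$ with $m\in\N$ belong to accepting runs. Their imbalances are therefore bounded, so $g$ is a circulation.

Two $H(\xi)$-paths with the same label and end vertices are equal. Otherwise they extend to distinct, equally labeled closed $H(\xi)$-paths $\mu,\mu'$ at a state $q$. For large $m$, Euler's theorem gives a run through $q$ with Parikh vector $\xi+mg-\mu-\mu'$ from an initial to an accepting state. Inserting $\mu\mu'$ or $\mu'\mu$ at $q$ gives two accepting runs on the same word.

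Now take an elementary cube of dimension $D+1$ and an accepted vertex whose run has Parikh vector $\xi$. Let $i$ be least such that the segment of the run on the $i$th variable factor is an $H(\xi)$-path. Apply Lemma~\ref{lem:weight} to this segment, with Parikh vectors as weights. The neighbour in direction $i$ is then accepted, and its unique accepting run determines the same $\xi$ and the same $i$. So the accepted vertices are matched in adjacent pairs, and the alternating sum is zero. Lemma~\ref{lem:elementary} concludes the proof.
\end{proof}

\subsection{Certificates}
We next show that, for a language of bounded degree, a bounded number of cuts protects a word against all swaps. The argument adapts Nisan's bound on certificate complexity~\cite{Nis} to intervals.

\begin{lemma}\label{lem:cuts}
Let $L$ be any language of degree at most $D$, and put $b=2D^2$. Every word $w$ has a factorization into at most $4b^3+1$ factors such that replacing the factors by $\approx$-equivalent words does not change membership in $L$.
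\end{lemma}
\begin{proof}
A \emph{modification} of $w$ is a set of pairwise disjoint non-empty intervals of positions, each with a word that is $\approx$-equivalent to the factor there. It is \emph{critical} if carrying out all its replacements changes membership in $L$, but carrying out a proper subset never does.

A critical modification with $m$ intervals defines a cube of dimension $m$ whose function has sensitivity $m$ at $(1,\dots,1)$. Hence $m\le b$ by Theorem~\ref{thm:bool}. Likewise, $m$ critical modifications on pairwise disjoint sets of positions define a cube with $m$ disjoint sensitive blocks at $(0,\dots,0)$, and again $m\le b$. By Theorem~\ref{thm:alon}, some set $X$ of at most $2b^3$ positions meets all critical modifications.

Cut $w$ before and after each position in $X$. A single letter is equivalent only to itself. A modification of the other factors avoids $X$, so it contains no critical modification and does not change membership.
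\end{proof}

To use this lemma in an automaton, we need to establish $\approx$ by counting. For a word $u$, let $\hat u\in(\Sigma\times M)^*$ be obtained by pairing each letter with the $\phi$-image of the suffix that follows it.

\begin{lemma}\label{lem:normal}
One can compute a complete deterministic automaton $\cC$ over $\Sigma\times M$ such that $u\approx v$ whenever the runs of $\cC$ on $\hat u$ and $\hat v$ have the same Parikh vector.
\end{lemma}
\begin{proof}
A \emph{site} is a tuple $(m,x,z,m')$ with $m,m'\in M$, $|xz|\le|M|^2$, $\phi(xz)=\phi(x)$ and $\phi(z)m'=m'$. A state of $\cC$ consists of a list of distinct sites $(m_i,x_i,z_i,m_i')$, $1\le i\le r$, and a \emph{buffer} $t\in\Sigma^*$ of length less than $|M|^2$. Both are initially empty. With each site in the list we associate a multiplicity $n_i$, which is not stored in the state. We maintain the invariant
\[
u\approx x_1z_1^{n_1}\cdots x_rz_r^{n_r}\;t\;u',
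\]
where $u'$ is the unread part of $u$. Moreover, on the right-hand side, the part before $x_i$ has image $m_i$ and the part after $z_i^{n_i}$ has image $m_i'$.

On reading $(a,m)$, append $a$ to the buffer. Suppose that it now has length $|M|^2$. Two of its factorizations $t't''$ have the same pair $(\phi(t'),\phi(t'')m)$. So we can write it, in some fixed way, as $xzy$ with $z$ non-empty, $\phi(xz)=\phi(x)$ and $\phi(zy)m=\phi(y)m$. Consider the site
\[
(\phi(x_1\cdots x_r),\,x,\,z,\,\phi(y)m).
\]
If it is not in the list, append it with multiplicity $1$ and set the buffer to $y$. This leaves the displayed word unchanged. If it is the $i$th site, increase $n_i$ and set the buffer to $xy$. This exchanges the factor $x_i=x$ with the factor $xz$ of the buffer. Both have a left context of image $m_i$ and a right context of image $m_i'$, so the exchange is a swap. In both cases the invariant is preserved.

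The Parikh vector of the run determines its last state and all multiplicities. Hence it determines the final displayed word.
\end{proof}

Lemma~\ref{lem:normal} starts a new run for each factor. We replace these runs by a single path for the whole word, using the standard construction that arranges all runs of a deterministic automaton on numbered tapes (see, e.g., \cite{BP}).

\begin{lemma}\label{lem:tapes}
One can compute a graph $\cT$ in which every word labels a path, and a number $r$, with the following property. Every path of $\cT$ can be cut into at most $r$ segments such that rearranging the segments changes its label only up to $\approx$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a complete deterministic automaton with $n$ states. We define a deterministic automaton $\mathcal B^\sharp$ whose states are the enumerations $(c_1,\dots,c_n)$ of the states of $\mathcal B$. When a letter $a$ is read, the index $j$ \emph{survives} if $c_j\cdot a\ne c_i\cdot a$ for all $i<j$. A surviving index $j$ receives the state $c_j\cdot a$. The other indices receive the unused states in a fixed order. If $t$ is this transition of $\mathcal B^\sharp$, let $t[j]$ be the $a$-transition of $\mathcal B$ from $c_j$.

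Take equally labeled paths of $\mathcal B^\sharp$ and $\mathcal B$, starting anywhere. The index of the current state of $\mathcal B$ in the current enumeration stays the same if it survives, and decreases otherwise. Cut before and after each decrease. This gives fewer than $2n$ segments, on each of which the path of $\mathcal B$ is given by $t\mapsto t[j]$ for a fixed $j$. Survival depends only on $t$. Therefore:
\begin{itemize}
\item[$(\dagger)$] If the segments of the path of $\mathcal B^\sharp$ are rearranged, then the path of $\mathcal B$ from the same state on the new label has the same states at the cuts, and is given on each segment by the same map $t\mapsto t[j]$.
\end{itemize}

We use this twice. Let $\cR$ be the automaton with state set $M$ that reads words from right to left and moves from $m$ to $\phi(a)m$. We identify this transition with $(a,m)$, so that the run of $\cR$ on $u$ from the identity spells $\hat u$. Let $\cC'$ read transitions of $\cR^\sharp$ from left to right. Its states are the pairs $(j,c)$ with $1\le j\le|M|$ and $c$ a state of $\cC$, and on reading $t$ it moves to $(j,c\cdot t[j])$. The vertices of $\cT$ are the pairs of a state of $\cR^\sharp$ and a state of $(\cC')^\sharp$. There is an $a$-edge from $(p,q)$ to $(p',q')$ if the $a$-transition $t$ of $\cR^\sharp$ from $p'$ leads to $p$, and $q'=q\cdot t$. Every word labels a path of $\cT$.

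Given a path with label $u$, first cut it according to the run of $\cR$ on $u$. On a segment with index $j$, the run of $\cC$ on $\hat u$ is a path of $\cC'$ with first component $j$. Cut the segment again according to this path. By $(\dagger)$, applied first to $\cR$ and then from left to right to $\cC'$, the transition of $\cC$ on each resulting segment is a fixed function of the edge of $\cT$, both before and after rearranging. So the Parikh vector of the run of $\cC$ is unchanged, and Lemma~\ref{lem:normal} applies.
\end{proof}

Applying Lemma~\ref{lem:tapes} to each factor from Lemma~\ref{lem:cuts} gives the following.

\begin{corollary}\label{cor:segments}
From $\phi$ and $D$ one can compute a number $k$ such that, for every language $L$ of degree at most $D$, every path of $\cT$ can be cut into at most $k$ segments whose rearrangement does not change membership of the label in $L$.
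\end{corollary}

\subsection{Unique Witnesses}
Let $\cD$ be an annotator on finite or infinite words. A \emph{configuration} is a pair $(q,\xi)$ of a state and a vector of natural numbers indexed by the transitions. An \emph{initial path} is a path from an initial state. At each cut it \emph{visits} the configuration formed by its current state and the Parikh vector of the prefix. Write $(q,\xi)\le(q',\xi')$ if some path from $q$ to $q'$ has Parikh vector $\xi'-\xi$. This partial order is Presburger definable, and the configurations visited by a path form a chain.

A \emph{$k$-pattern} is a $k$-tuple of configurations that are all visited by one accepting run. A word \emph{matches} the pattern if its run visits all entries. A \emph{certificate} for $L$ is a pattern that is matched only by words in $L$. Two tuples of configurations are \emph{compatible} if every entry of one is comparable with every entry of the other.

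\begin{lemma}\label{lem:compatible}
Two compatible patterns are matched by a common word. In particular, a certificate for $L$ is never compatible with a certificate for $\overline L$.
\end{lemma}
\begin{proof}
The entries of the two patterns form a chain. Follow an accepting run to the least entry, connect consecutive entries by paths, and follow an accepting run from the greatest entry onwards.
\end{proof}

A word may match many certificates, and a PA has no evident way to check that it has guessed the first one. We therefore replace matching by a weaker condition that has unique witnesses.

\begin{lemma}\label{lem:unique}
Let $Y$ be a semi-linear set of $k$-patterns. There is a set $S$ of finite initial paths of $\cD$, and one can compute a number $\ell$ and disjoint semi-linear sets $Z^+,Z^-$, such that the following hold for every finite initial path $\pi$.
\begin{enumerate}
\item[(a)] If $\pi$ visits all entries of a pattern in $Y$, then $\pi\in S$.
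\item[(b)] If $\pi\in S$, then every $k$-tuple of configurations visited by $\pi$ is compatible with a pattern in $Y$.
\item[(c)] If $\pi\in S$, then every finite extension of $\pi$ is in $S$.
\item[(d)] Exactly one $\ell$-tuple $\mathbf z$ of configurations visited by $\pi$ satisfies $(|\pi|,\mathbf z)\in Z^+\cup Z^-$. For this tuple, called the \emph{witness} of $\pi$, we have $(|\pi|,\mathbf z)\in Z^+$ if and only if $\pi\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $X$ of $h$-tuples of configurations and a configuration $z$, put
\[
X^{\le z}=\{\mathbf x\mid (x,\mathbf x)\in X\text{ for some }x\le z\},\qquad
X^{\ge z}=\{\mathbf x\mid (x,\mathbf x)\in X\text{ for some }x\ge z\}.
\]
We define by induction on $h$ when $\pi$ \emph{approves} $X$. For $h=0$, it does so if $X\ne\varnothing$. For $h>0$, it does so if it visits a configuration $z$ such that it approves both $X^{\le z}$ and $X^{\ge z}$. Approval is preserved when $X$ is enlarged or $\pi$ is extended. It has two further properties, both proved by induction on $h$.

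First, if $\pi$ visits all entries of some $(x,\mathbf x)\in X$, then it approves $X$. Indeed, take $z=x$.

Second, if $\pi$ approves $X$ and visits $p_1,\dots,p_h$, then there is $(x_1,\dots,x_h)\in X$ such that each $x_i$ is comparable with $p_i$. To see this, let $z$ be as in the definition. It is comparable with $p_1$, say $z\le p_1$. The induction hypothesis for $X^{\le z}$ provides $x_2,\dots,x_h$, and the definition of $X^{\le z}$ provides $x_1\le z\le p_1$. If $z\ge p_1$, use $X^{\ge z}$ instead.

Now turn every $(y_1,\dots,y_k)\in Y$ into the $k^2$-tuple whose entry $(i,j)$ is $y_i$, and let $S$ consist of the paths that approve the resulting set. Then (a) and (c) hold. For (b), apply the second property to the $k^2$-tuple whose entry $(i,j)$ is the $j$th of the given configurations.

We prove (d) for approval of any Presburger definable family $X_t$ of sets of $h$-tuples, with the parameter tuple $t$ as an additional argument of $Z^+$ and $Z^-$. For $h=0$ the witness is the empty tuple. Let $h>0$, and let $z_0<\dots<z_n$ be the configurations of $\pi$. Let $a_i$ and $b_i$ be the truth values of ``$\pi$ approves $X_t^{\le z_i}$'' and ``$\pi$ approves $X_t^{\ge z_i}$''. By induction, with parameter $(t,z_i)$, each of these values has a unique witness.

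The sequence $(a_i)$ is non-decreasing and $(b_i)$ is non-increasing. Hence, for each of the two sequences, there is exactly one pair $(i,j)$ such that either $j=i+1$ and the values at $i$ and $j$ differ, or $(i,j)=(0,n)$ and these values agree. The witness for $X_t$ lists, for both sequences, the configurations $z_i,z_j$ at this pair and the witnesses of the values there. The index of a configuration is the sum of its vector, so these requirements are Presburger definable, and exactly one tuple meets them. This tuple determines both sequences. A Presburger formula can therefore tell from it whether $a_i$ and $b_i$ are both true for some $i$.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Corollary~\ref{cor:degree} and Lemma~\ref{lem:unamb}, it remains to derive (1) and (3) from (2). Take $\cT$ and $k$ as in Corollary~\ref{cor:segments}. By Theorem~\ref{thm:unif} there is an annotator $\cD$ whose run spells a path of $\cT$ labeled by the input, and marks the last cut of the input.

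Given a word $w$, cut its path as in Corollary~\ref{cor:segments}, and take the configurations of $\cD$ at these cuts, including the first and the last. With repetitions if necessary, this is a $(k+1)$-pattern. The path of any word that matches it arises by rearranging the segments. So every word matches a $(k+1)$-pattern that is a certificate for $L$ or for $\overline L$.

A PA can guess the run of $\cD$ and a fixed number of cuts, with one run for each guess, and store the configurations at these cuts in its counters. By Parikh's theorem, the set of $(k+1)$-patterns matched by words of a given Parikh recognizable language is therefore effectively semi-linear. Apply this to $\Sigma^*$ and to $L$, and take the difference. We find that the $(k+1)$-patterns that are certificates for $\overline L$ form a semi-linear set. A PA that guesses one of them recognizes $\overline L$, which proves (1).

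It follows in the same way that the $(k+1)$-patterns that are certificates for $L$ form a semi-linear set $Y$. Let $S$ be given by Lemma~\ref{lem:unique}. If $w\in L$, then the run on $w$ is in $S$ by (a). If $w\notin L$, then the run visits a certificate for $\overline L$, so it is not in $S$ by (b) and Lemma~\ref{lem:compatible}. Consider the PA that guesses the run and $\ell$ cuts and tests membership in $Z^+$. By (d), it recognizes $L$ and is unambiguous. Every step is effective.
\end{proof}

\subsection{Consequences}
We record two consequences that do not mention ambiguity in their hypotheses.

\begin{corollary}
\begin{enumerate}
\item If $L$ and $\overline L$ are Parikh recognizable, then the series $\sum_n|L\cap\Sigma^n|\,x^n$ is holonomic.
\item Let $f\colon\Sigma^*\to\N$ be a total function and $\#\notin\Sigma$. If $\{w\#^{f(w)}\mid w\in\Sigma^*\}$ is Parikh recognizable, then it is recognized by an unambiguous PA.
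\end{enumerate}
\end{corollary}
\begin{proof}
Languages of unambiguous PA have holonomic series~\cite{BCKN}, which gives (1). In (2), the complement within $\Sigma^*\#^*$ is the image of the language under the rational transduction that adds or removes a positive number of letters $\#$ at the end.
\end{proof}

Unambiguity of a PA is decidable, by testing emptiness of a PA that guesses two different accepting runs. So the complementable languages are described by a decidable set of automata.

Finally, we show that disjointness alone is not enough.

\begin{proposition}\label{prop:sep}
There are disjoint Parikh recognizable languages $L_1,L_2$ such that no unambiguous PA accepts all of $L_1$ and none of $L_2$, or vice versa.
\end{proposition}
\begin{proof}
Both languages consist of words $c^t\,a^{m_1}b^{n_1}\#\cdots a^{m_r}b^{n_r}\#$. In $L_1$ we require $\sum_i\min(m_i,n_i)\le t$, and in $L_2$ we require $\max_i\min(m_i,n_i)>t$. A PA for $L_1$ guesses in each block which letter to count, and a PA for $L_2$ guesses one block.

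By Theorem~\ref{thm:finite}, it suffices to show that every language $L\supseteq L_1$ of bounded degree meets $L_2$. Let $\phi\colon\Sigma^*\to M$ be the corresponding morphism and $k$ the number of factors in Lemma~\ref{lem:cuts}. Put $h=|M|!$, so that all $h$th powers in $M$ are idempotent. Let $t=12h^2k$ and $N=t+4$. The blocks $A=a^{3h}b^{Nh}\#$ and $B=a^{Nh}b^{3h}\#$ have the same image. With $v=A^{2h}B^{2h}$ we have $c^tv^k\in L_1$, and some copy of $v$ lies within one factor of the factorization from Lemma~\ref{lem:cuts}.

Choose $1\le p\le|M|$ with $\phi(a^p)$ idempotent. In $v$, exchange a factor $a^p$ of block number $2h$ with a factor $a^{2p}$ of block number $3h$, both taken after the first $h$ letters of their block. As long as the latter block has at least $4h$ letters $a$, the contexts have equal images and this is a swap. Repeating it turns block number $2h$ into $a^{(N-1)h}b^{Nh}\#$. The resulting word lies in $L\cap L_2$.
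\end{proof}

\section{Complementable Parikh Automata on Infinite Words}

In this section we extend the characterization to infinite words. Cubes and degree are defined as before, except that the last word $w_n$ of a cube is infinite. Lemma~\ref{lem:elementary} remains true with the same proof.

\begin{theorem}\label{thm:infinite}
For every $L\subseteq\Sigma^\omega$, the following are equivalent.
\begin{enumerate}
\item $L$ and $\overline L$ are recognized by B\"uchi PA.
\item $L$ is recognized by a limit PA and has bounded degree.
\item $L$ is recognized by an unambiguous limit PA.
\end{enumerate}
The translations between (1) and (3) are effective.
\end{theorem}

\subsection{From B\"uchi PA to Limit PA}
We first show that infinitely many counter tests are never needed to keep two languages apart.

\begin{lemma}\label{lem:relax}
Given B\"uchi PA for disjoint languages $L,L'$, one can compute limit PA for disjoint languages $K\supseteq L$ and $K'\supseteq L'$.
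\end{lemma}
\begin{proof}
Limit PA are closed under union and intersection. By Theorem~\ref{thm:gss} we may therefore assume that $L=UV^\omega$ and $L'=U'V'^\omega$. Here $V$ is the set of labels of the closed paths of weight zero at a state $q$ of a $\Z$-automaton of dimension $d$. The set $V'$ is given in the same way, in dimension $d'$. Replacing $U$ by $UV$, we may assume $UV\subseteq U$, and likewise $U'V'\subseteq U'$.

Let $E\subseteq\Sigma^+$ be a regular language that is closed under concatenation and meets $V$. The weights of the closed paths at $q$ with label in $E$ form a submonoid $W(E)$ of $\Z^d$. Let $G(E)$ be the group $W(E)\cap-W(E)$. Let $E^\circ$ be the set of words in $E$ that label a closed path at $q$ with weight in $G(E)$.

The language $E^\circ$ is effectively regular. To see this, form the product of the $\Z$-automaton with an automaton for $E$. Add a fresh vertex $o$ such that the paths that leave $o$ and end at their first return correspond to the closed paths at $q$ with label in $E$. Let $H$ be the set of edges that lie on a closed path of weight zero at $o$; it is computable by Parikh's theorem. If a first-return path has its weight in $G(E)$, it can be followed by one of opposite weight, and so it is an $H$-path. Conversely, take a first-return $H$-path, and subtract it from a large multiple of a closed path of weight zero at $o$ that covers $H$. Euler's theorem gives a closed path at $o$ of opposite weight. Thus $E^\circ$ is the set of labels of first-return $H$-paths.

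We use the same notation for sets $E'$ that meet $V'$. For a morphism from $\Sigma^+$ into a finite semigroup, an \emph{idempotent class} is the preimage of an idempotent. Put $J=d+d'+1$ and choose such morphisms $\psi_0,\dots,\psi_J$ as follows. The first is trivial. The morphism $\psi_{j+1}$ refines $\psi_j$, and recognizes $E^\circ$ and $E'^\circ$ for all idempotent classes $E$ and $E'$ of $\psi_j$ that meet $V$ and $V'$, respectively. Define
\[
K=\bigcup_E UE^\omega\qquad\text{and}\qquad K'=\bigcup_{E'}U'E'^\omega,
\]
where $E$ and $E'$ range over the idempotent classes of $\psi_J$ that meet $V$ and $V'$, respectively. Both languages are recognized by limit PA. Ramsey's theorem gives $L\subseteq K$ and $L'\subseteq K'$.

Suppose that $\alpha\in uE^\omega\cap u'E'^\omega$ for such classes, with $u\in U$ and $u'\in U'$. Let $E_j\supseteq E$ and $E'_j\supseteq E'$ be the corresponding idempotent classes of $\psi_j$. The groups $G(E_j)$ and $G(E'_j)$ decrease with $j$. So there is $j<J$ such that neither rank drops from $j$ to $j+1$. Put $F=E_{j+1}$ and $F'=E'_{j+1}$.

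The class $F$ contains a word of $V$, and this word lies in $E_j^\circ$. Hence $F\subseteq E_j^\circ$, and each $x\in F$ labels a closed path of some weight $\delta\in G(E_j)$. Since $G(F)$ has finite index in $G(E_j)$, some $z\in F$ labels a closed path of weight $-m\delta$ with $m\ge1$. Then $x^mz\in V$. We conclude that
\begin{equation}\label{eq:complete}
\text{for every $x\in F$ there is $y\in F$ with $xy\in V$,}
\end{equation}
and the same holds for $F'$ and $V'$.

Choose cuts $i_1<i_1'<i_2<i_2'<\cdots$ of $\alpha$ beyond $u$ and $u'$, alternately from its factorizations in $uF^\omega$ and $u'F'^\omega$. There are $a<b$ such that the factor $s$ from $i_a$ to $i_a'$ has the same $\psi_{j+1}$-image as the factor from $i_b$ to $i_b'$. Let $t$ be the factor from $i_a'$ to $i_b$. Then $st\in F$ and $ts\in F'$, and hence $sF't\subseteq F$ and $tFs\subseteq F'$. The prefix of $\alpha$ up to $i_a'$ can be written as $uxs=u'x'$ with $x\in F$ and $x'\in F'$. Consider
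\[
\beta=u\,(xst\,y_1)(sy_1't\,y_2)(sy_2't\,y_3)\cdots
=u'\,(x'ty_1s\,y_1')(ty_2s\,y_2')(ty_3s\,y_3')\cdots.
\]
By \eqref{eq:complete}, we can choose $y_1\in F$, $y_1'\in F'$, $y_2\in F$, and so on, such that all brackets of the first factorization lie in $V$ and all brackets of the second lie in $V'$. Then $\beta\in L\cap L'$, a contradiction.
\end{proof}

\subsection{Degree and Certificates}
Let $L=\bigcup_iU_iR_i$ be recognized by a limit PA, as in Theorem~\ref{thm:gss}. Fix B\"uchi automata for the languages $R_i$. The \emph{type} $\tau(\beta)$ of an infinite word $\beta$ is the set of their states from which $\beta$ is accepted. When we consider two such languages, we define types using the automata for both. For each type $\tau$ that occurs, let $U_\tau$ consist of the words $uv$ such that, for some $i$, we have $u\in U_i$ and $v$ leads the automaton for $R_i$ to a state in $\tau$. These languages are Parikh recognizable and satisfy:
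\begin{itemize}
\item[(T1)] If $u\in U_{\tau(\beta)}$, then $u\beta\in L$.
\item[(T2)] If $\alpha\in L$, then $u\in U_{\tau(\beta)}$ for every factorization $\alpha=u\beta$ with $u$ sufficiently long.
\end{itemize}

This lets us reuse the degree bounds for finite words.

\begin{lemma}\label{lem:omegadegree}
In Theorem~\ref{thm:infinite}, each of (1) and (3) implies (2), with computable $\phi$ and $D$.
\end{lemma}
\begin{proof}
Assume (1). By Lemma~\ref{lem:relax}, both $L$ and $\overline L$ are recognized by limit PA. Let $U_\tau$ and $U'_\tau$ be the associated languages, which are disjoint by (T1). Apply Lemma~\ref{lem:sens} to each of these finitely many pairs, with a common $\phi$ and a common $s$. Given an elementary cube, cut off a common suffix $\beta$ of its vertices, so late that (T2) applies to all of them. Every remaining prefix lies in $U_{\tau(\beta)}$ or in $U'_{\tau(\beta)}$, according to whether the vertex is in $L$. So the function of the cube has sensitivity at most $s$, and we conclude as in Corollary~\ref{cor:degree}.

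Now let $\cA$ be an unambiguous limit PA for $L$ with semi-linear set $C$. For a state $q$ and a set $T$ of transitions, a \emph{$(q,T)$-tail} is an infinite $T$-path from $q$ that uses every transition of $T$ infinitely often and visits an accepting state infinitely often. Suppose that one exists. Let $\cA_{q,T}$ be the PA on finite words that has the initial states and transitions of $\cA$, the accepting state $q$, and the semi-linear set $\{v\in\N^d\mid v+\infty_T\in C\}$. Here $\infty_T$ is $\infty$ in the coordinates increased by $T$, and $0$ elsewhere. Appending a fixed tail shows that $\cA_{q,T}$ is unambiguous. By Lemma~\ref{lem:unamb}, the languages of all these automata have degree at most $D$ for a common $\phi$ and $D$.

Given a cube, cut off a common suffix $\beta$ so late that the accepting runs on all accepted vertices read $\beta$ along tails. A vertex $u\beta$ is then in $L$ if and only if there is a pair $(q,T)$ such that $\cA_{q,T}$ accepts $u$ and $\beta$ labels a $(q,T)$-tail. As $\cA$ is unambiguous, there is at most one such pair. So the function of the cube is a sum of functions of degree at most $D$.
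\end{proof}

Next we construct certificates. Let $L$ be recognized by a limit PA and have degree at most $D$, and take $\cT$ and $k$ from Corollary~\ref{cor:segments}. By K\"onig's lemma, every infinite word labels a path of $\cT$. By Theorem~\ref{thm:unif} there is an annotator $\cD_0$ whose run spells such a path and records, at each cut, the type of the remaining word. There is also an annotator $\cD$ whose run spells the run of $\cD_0$ and records, at each cut, the set of transitions of $\cD_0$ that are used afterwards. Patterns refer to $\cD$.

\begin{lemma}\label{lem:omegacert}
Every $\alpha\notin L$ matches a $(k+1)$-pattern that is a certificate for $\overline L$.
\end{lemma}
\begin{proof}
Let $\rho$ be the run of $\cD_0$ on $\alpha$, and let $\beta_m$ be the suffix of $\alpha$ after the cut $m$. The language $\{u\mid u\beta_m\in L\}$ has degree at most $D$. Corollary~\ref{cor:segments} therefore gives cuts
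\[
0=x_0^m\le x_1^m\le\dots\le x_k^m=m
\]
such that rearranging the segments of $\rho$ between them always yields a run on a word outside $L$. Pass to an infinite sequence of values of $m$ along which each $x_i^m$ is constant or tends to infinity. Let $X$ be the set of constant values, so that $|X|\le k$. Let $T$ be the set of transitions that $\rho$ uses infinitely often. Choose $n\ge\max X$ such that $\rho$ uses only transitions of $T$ after the cut $n$. We claim that the configurations of $\cD$ at the cuts in $X\cup\{n\}$ form a certificate for $\overline L$.

Suppose that $\alpha'\in L$ matches this pattern, and let $\rho'$ be the run of $\cD_0$ on $\alpha'$. It has the same configurations as $\rho$ at the cuts in $X\cup\{n\}$, and it uses only transitions of $T$ after $n$. The states of $\cD_0$ determine the type of the remaining word. By (T1) and (T2), there is thus $n'\ge n$ such that every accepting run that agrees with $\rho'$ up to $n'$ reads a word in $L$.

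Let $\pi$ be the segment of $\rho'$ from $n$ to $n'$. Choose $n''$ so large that the segment of $\rho$ from $n$ to $n''$ uses each transition of $T$ more often than $\pi$ does. Since $T$ is strongly connected, Euler's theorem extends $\pi$ to a rearrangement $\pi\pi'$ of that segment. Follow $\rho'$ up to $n'$, then $\pi'$, and then $\rho$ from $n''$ onwards. This accepting run reads a word in $L$.

However, the run has the same configurations as $\rho$ at the cuts in $X$ and at all cuts from $n''$ onwards. For large $m$ in our sequence, these include all cuts $x_i^m$. So the run arises from $\rho$ by rearranging the segments between those cuts, and it reads a word outside $L$. This is a contradiction.
\end{proof}

All ingredients for the characterization are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Lemma~\ref{lem:omegadegree}, it remains to derive (1) and (3) from (2).

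By (T1) and (T2), a tuple of configurations is matched by a word of $L$ if and only if its entries are visited by a finite initial path of $\cD$ with the following property: for some $\tau$, its label is in $U_\tau$, and some word of type $\tau$ is accepted from its last state. By Parikh's theorem, this is an effectively semi-linear condition. The same applies to $\Sigma^\omega$ in place of $L$. Hence the $(k+1)$-patterns that are certificates for $\overline L$ form an effectively semi-linear set.

A limit PA can guess the run of $\cD$ and a fixed number of cuts, store the configurations at these cuts, and then leave its counters unchanged. It enters accepting states only after the last cut, and from then on whenever $\cD$ does. By Lemma~\ref{lem:omegacert}, such an automaton recognizes $\overline L$. This proves (1).

Now define types, and then $\cD$, with respect to both $L$ and $\overline L$. Lemma~\ref{lem:omegacert} applies to both languages. So every word matches a $(k+1)$-pattern that is a certificate for $L$ or for $\overline L$, and those for $L$ form a semi-linear set $Y$. Let $S$ be given by Lemma~\ref{lem:unique}. If $\alpha\in L$, then some prefix of its run is in $S$ by (a). If $\alpha\notin L$, then no prefix is in $S$. Otherwise, by (c), some prefix in $S$ would visit a certificate for $\overline L$, contrary to (b) and Lemma~\ref{lem:compatible}.

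Our limit PA for $L$ guesses the run of $\cD$, a cut $n\ge1$, and the witnesses of the prefixes of lengths $n-1$ and $n$. It checks that the prefix of length $n$ is in $S$, and that either $n=1$ or the prefix of length $n-1$ is not in $S$. By (c) and (d), exactly one guess succeeds if $\alpha\in L$, and none succeeds otherwise.
\end{proof}

\subsection{Closure Properties and Model Checking}
We close with the middle row of Table~\ref{tab}.

\begin{corollary}\label{cor:mc}
Unambiguous limit PA are effectively closed under union, intersection and complement. It is decidable whether the language of a given B\"uchi PA is contained in that of a given unambiguous limit PA.
\end{corollary}
\begin{proof}
Condition (1) of Theorem~\ref{thm:infinite} is symmetric, which gives closure under complement. If two languages and their complements are recognized by limit PA, then the same holds for their union and their intersection. Inclusion reduces by complementation to Theorem~\ref{thm:gss}(3).
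\end{proof}

This class is strictly larger than the deterministic one.

\begin{example}\label{ex:det}
Let $L=\{c^j\beta\mid j\ge1,\ \beta\in\{a,b\}^\omega,\text{ and the $j$th letter of $\beta$ is }b\}$. An unambiguous limit PA guesses the relevant position. Suppose that a deterministic limit PA with $n$ states recognizes $L$, and let $j=(n+1)^2$. It accepts $c^j(a^nb)^\omega$. By determinism, one of the first $n+1$ blocks $a^nb$ starts in the same state as some block after these $n+1$. Both blocks traverse the same cycle labeled $a^m$, with $1\le m\le n$. Moving this cycle from the later block to the earlier one preserves acceptance. But it puts the letter $a$ at position $j$ of $\beta$, a contradiction.
\end{example}

\section{Conclusion and Future Work}
We have determined which Parikh recognizable languages can be complemented. On finite words they are the languages of unambiguous PA. For B\"uchi PA they are the languages of unambiguous limit PA, so no larger fragment of blind counter automata is closed under complement.

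Our constructions are effective, but the automata they produce are very large, and we prove no lower bounds. The true cost of the translations remains open. We have also not treated the reset PA of~\cite{GSS}, which are more expressive than B\"uchi PA. The language $\{a^nb^n\mid n\ge1\}^\omega$ and its complement are recognized by reset PA, while the language itself is not recognized by any B\"uchi PA. So Theorem~\ref{thm:infinite} does not carry over as stated, and one may ask whether every complementable reset PA is equivalent to an unambiguous reset PA. The same question arises for vector addition systems with reachability acceptance.

\begin{thebibliography}{99}\small
\bibitem{Alo} N.~Alon. Piercing $d$-intervals. \emph{Discrete Comput. Geom.} 19:333--334, 1998.
\bibitem{Arn} A.~Arnold. Rational $\omega$-languages are non-ambiguous. \emph{Theoret. Comput. Sci.} 26:221--223, 1983.
\bibitem{BP} M.~Boja\'nczyk and P.~Parys. XPath evaluation in linear time. \emph{J. ACM} 58(4), 2011.
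\bibitem{BCKN} A.~Bostan, A.~Carayol, F.~Koechlin and C.~Nicaud. Weakly-unambiguous Parikh automata and their link to holonomic series. In \emph{ICALP}, 2020. arXiv:2512.09823.
\bibitem{CFM} M.~Cadilhac, A.~Finkel and P.~McKenzie. Unambiguous constrained automata. \emph{Int. J. Found. Comput. Sci.} 24(7):1099--1116, 2013.
\bibitem{Col} T.~Colcombet. Unambiguity in automata theory. In \emph{DCFS}, 2015.
\bibitem{CL} T.~Colcombet and S.~Lombardy. Unambiguous separators for tropical tree automata. In \emph{STACS}, 2020.
\bibitem{Eil} S.~Eilenberg. \emph{Automata, Languages, and Machines}, Volume A. Academic Press, 1974.
\bibitem{FS} H.~Fernau and R.~Stiebe. Blind counter automata on $\omega$-words. \emph{Fund. Inform.} 83:51--64, 2008.
\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16:285--296, 1966.
\bibitem{Gre} S.~A. Greibach. Remarks on blind and partially blind one-way multicounter machines. \emph{Theoret. Comput. Sci.} 7:311--324, 1978.
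\bibitem{GSS} M.~Grobler, L.~Sabellek and S.~Siebertz. Parikh automata on finite and infinite words. arXiv:2307.07238.
\bibitem{GJLZ} S.~Guha, I.~Jecker, K.~Lehtinen and M.~Zimmermann. Parikh automata over infinite words. In \emph{FSTTCS}, 2022.
\bibitem{HU} T.~N. Hibbard and J.~Ullian. The independence of inherent ambiguity from complementedness among context-free languages. \emph{J. ACM} 13(4):588--593, 1966.
\bibitem{Hua} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.} 190(3):949--955, 2019.
\bibitem{Iba} O.~H. Ibarra. Reversal-bounded multicounter machines and their decision problems. \emph{J. ACM} 25(1):116--133, 1978.
\bibitem{KR} F.~Klaedtke and H.~Ruess. Monadic second-order logics with cardinalities. In \emph{ICALP}, 2003.
\bibitem{Kos} S.~R. Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC}, 1982.
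\bibitem{LM} S.~Lombardy and J.~Mairesse. Series which are both max-plus and min-plus rational are unambiguous. \emph{RAIRO Theor. Inform. Appl.} 40(1):1--14, 2006.
\bibitem{Nis} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20(6):999--1007, 1991.
\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4:301--313, 1994.
\bibitem{Par} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13(4):570--581, 1966.
\bibitem{Sie} D.~Siefkes. The recursive sets in certain monadic second order fragments of arithmetic. \emph{Arch. Math. Logik Grundlagenforsch.} 17:71--80, 1975.
\end{thebibliography}

\end{document}
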